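\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ER}{Erd\H{o}s--R\'{e}nyi}

\title{Noise sensitivity for the top eigenvector of a sparse random matrix:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

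\begin{document}
\maketitle

\begin{abstract}
Consider an $N\times N$ sparse symmetric random matrix with about $d$ non-zero centered entries per row, and resample $k$ entries chosen at random. Bordenave and Lee proved, for $d\ge N^{2/9}$, that the top eigenvector barely moves when $k\ll N^{5/3}$ and becomes almost orthogonal to its initial position when $k\gg N^{5/3}$. We give a short proof of both statements. It replaces the top eigenprojection by the Gibbs matrix $e^{\beta H}/\Tr e^{\beta H}$ and rests on a single perturbation estimate, obtained from Duhamel's formula. The position of the spectral edge plays no role. As a result, the proof covers every degree $d\ge N^{\eps}$, as conjectured by Bordenave and Lee.
\end{abstract}

\section{Introduction}

A function of many independent variables is \emph{noise sensitive} if resampling a vanishing fraction of them decorrelates its value. The notion goes back to Benjamini, Kalai and Schramm \cite{BKS99}. Chatterjee \cite{Cha14} related it to superconcentration, and showed in this way that the top eigenvector of a Gaussian matrix is chaotic.

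For Wigner matrices, Bordenave, Lugosi and Zhivotovskiy \cite{BLZ20} found that the top eigenvector passes from stability to sensitivity when $N^{5/3+o(1)}$ entries are resampled. Bordenave and Lee \cite{BL22} established the same threshold for sparse matrices of average degree at least $N^{2/9}$. Their proof of sensitivity subtracts from the top eigenvalue an explicit random shift of the edge, and uses the gap bounds of \cite{LL21}. Their proof of stability needs new local laws and a high moment expansion of the resolvent along the resampling process. More recently, Zhu and Kunisky \cite{ZK26} proved the sensitivity half for all eigenvectors of generalized Wigner matrices whose entries have densities, by viewing an eigenprojection as the gradient of an eigenvalue. Their results do not cover sparse matrices or stability.

In this paper we reprove the two main theorems of \cite{BL22} without resolvents, without a formula for the edge, and without an estimate on the variance of the top eigenvalue. From random matrix theory we take only delocalization, rigidity and a lower bound on the top gap.

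\subsection{Definition and main results}

\begin{defi}[Sparse random matrices]\label{def:H}
Fix $\vartheta>0$ and let $q=q(N)\in(0,\sqrt N]$. Let $H=(h_{ij})$ be the real symmetric $N\times N$ matrix with $h_{ij}=x_{ij}y_{ij}/q$ for $i\le j$, where all the $x_{ij}$ and $y_{ij}$ are independent and
\begin{enumerate}
\item[(i)] the $x_{ij}$ have a common law, with $\E x_{ij}=0$, $\E x_{ij}^2=1$ and $\E\exp(\vartheta x_{ij}^2)\le\vartheta^{-1}$;
\item[(ii)] the $y_{ij}$ are Bernoulli variables with mean $q^2/N$.
\end{enumerate}
\end{defi}

In particular, for every fixed $r\ge2$,
\begin{equation}\label{eq:mom}
\E h_{ij}=0,\qquad \E h_{ij}^2=\frac1N,\qquad \E|h_{ij}|^r\le \frac{C_r}{Nq^{r-2}}.
\end{equation}
As in \cite{BL22}, $f\ll g$ means that $N^\eps f=O(g)$ for some $\eps>0$. We set $S=\{(a,b):1\le a\le b\le N\}$ and $M=|S|=N(N+1)/2$.

\begin{defi}[Resampling procedure]
Let $H'=(h'_{ij})$ be an independent copy of $H$, and let $S_k$ be a uniform $k$-element subset of $S$, independent of $(H,H')$. The symmetric matrix $H^{[k]}$ agrees with $H'$ on $S_k$ and with $H$ on $S\setminus S_k$.
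\end{defi}

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $H$ and $\vv_1,\dots,\vv_N$ corresponding orthonormal eigenvectors, chosen measurably. The superscript $[k]$ denotes the same objects for $H^{[k]}$.

\begin{thm}[Noise sensitivity]\label{thm:sens}
If $q\gg1$ and $k\gg N^{5/3}$, then $\E|\langle \vv_1,\vv_1^{[k]}\rangle|=o(1)$.
\end{thm}

\begin{thm}[Noise stability]\label{thm:stab}
If $q\gg1$ and $k\ll N^{5/3}$, then there is $c>0$ such that
\[
\E\min_{s\in\{\pm1\}}\sqrt N\,\|\vv_1-s\vv_1^{[k]}\|_\infty=O(N^{-c}).
\]
Consequently $\E|\langle \vv_1,\vv_1^{[k]}\rangle|=1-o(1)$.
\end{thm}

For $q\gtrsim N^{1/9}$ these statements give Theorems 1.3 and 1.4 of \cite{BL22}. The extension to all $q\gg1$ is conjectured there.

Let us describe the proof. The free energy $F_\beta=\beta^{-1}\log\Tr e^{\beta H}$ is within $\beta^{-1}\log N$ of $\lambda_1$, and its gradient is the Gibbs matrix $\rho_\beta=e^{\beta H}/\Tr e^{\beta H}$. For $\beta$ slightly above $N^{2/3}$, this matrix is essentially $\vv_1\vv_1^T$. For $\hat\beta$ slightly below $N^{2/3}$, it is spread over many eigenvectors and has small Hilbert--Schmidt norm. Hence $F_\beta-F_{\hat\beta}$ has a gradient close to $\vv_1\vv_1^T$, while it is \emph{deterministically} bounded by $N^{-2/3+o(1)}$. Bessel's inequality then gives sensitivity. Stability follows from the Efron--Stein moment inequality applied to the entries of $\rho_\beta$. Both steps require a bound on the change of $\rho_\beta$ when one entry is resampled, which is Lemma \ref{lem:key}.

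The principle that a small variance forces the gradient to decorrelate is due to Chatterjee \cite{Cha14}, and it also underlies \cite{BLZ20,BL22,ZK26}. Replacing a maximum by a free energy is a standard device, see \cite{Cha14} and, for eigenvalues, \cite{Nes07}. Deducing stability from the products $\vv_1(i)\vv_1(j)$ follows \cite{BLZ20}. To our knowledge, the use of two temperatures and Lemma \ref{lem:key} are new in this problem.

\begin{remark*}
The definition in \cite{BL22} does not spell out that the $x_{ij}$ have a common law, but the eigenvalue theorems quoted there and here assume it. We use it only to quote them. Sections \ref{sec:high}--\ref{sec:heat} rely solely on independence, on \eqref{eq:mom} and on properties (P1)--(P3) of Lemma \ref{lem:input}. For entries with different laws, both theorems thus hold whenever these properties do.
\end{remark*}

\subsection{Extension to edge resampling in \ER{} random graphs}

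Let $A$ be the adjacency matrix of the \ER{} graph with edge probability $p=q^2/N\le1/2$. Loops are allowed, as in \cite{HY22,HHW25}. We define $A^{[k]}$ as above, and write $\ww_\ell$ and $\ww_\ell^{[k]}$ for unit eigenvectors of the $\ell$-th largest eigenvalues of $A$ and $A^{[k]}$.

\begin{thm}\label{thm:ER}
Let $q\gg1$ and $\ell\in\{2,N\}$. The conclusions of Theorems \ref{thm:sens} and \ref{thm:stab} hold, in the same ranges of $k$, with $(\ww_\ell,\ww_\ell^{[k]})$ in place of $(\vv_1,\vv_1^{[k]})$.
\end{thm}

The corresponding extension in \cite{BL22} is stated for graphs without loops. Our proof applies to them as well, provided (P1)--(P3) hold for the centered matrix with zero diagonal. In \cite{BL22} the eigenvalue results are used in that form. Since our references state them with loops, we claim Theorem \ref{thm:ER} unconditionally only in that case.

\paragraph{Organization of the paper.}
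Section \ref{sec:prelim} contains two resampling inequalities and the spectral facts that we quote. Section \ref{sec:high} derives Theorems \ref{thm:sens} and \ref{thm:stab} from three lemmas, which are proved in Sections \ref{sec:sens}, \ref{sec:stab} and \ref{sec:heat}. Section \ref{sec:ER} treats \ER{} graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Variance and noise sensitivity}

For $T\subset S$, let $\E_T$ denote integration over the entries $(h_\sigma)_{\sigma\in T}$. For $\sigma\in S$, let $H^\sigma$ be the symmetric matrix obtained from $H$ by replacing $h_\sigma$ with $h'_\sigma$. We set $\xi_\sigma=h'_\sigma-h_\sigma$. For a bounded or Lipschitz function $f$ of the matrix, define
\[
D_\sigma f(H)=N\,\E_{\{\sigma\}}[h_\sigma f(H)].
\]
Both lemmas below use the following observation: \emph{given $S_k$ and the entries of $H$ outside $S_k$, the matrices $H$ and $H^{[k]}$ are independent and have the same law.}

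The first lemma is a variant of the inequalities in \cite[Chapter 7]{Cha14} and \cite[Lemma 3]{BLZ20}. Bounding fluctuations from below by a projection on linear functions is classical, see for instance \cite{WA90}.

\begin{lem}\label{lem:bessel}
For bounded $f$ and $1\le k\le M$,
\[
\sum_{a<b}\E\big[D_{ab}f(H)\,D_{ab}f(H^{[k]})\big]\le \frac{NM}{k}\,\|f\|_\infty^2 .
\]
\end{lem}

\begin{proof}
Let $\sigma$ range over off-diagonal pairs and put $\phi_\sigma(T)=\E(\E_TD_\sigma f)^2$. By the observation above, the term indexed by $\sigma$ equals $\E\phi_\sigma(S_k)$. For $\sigma\in T$ we have $\E_TD_\sigma f=N\E_T[h_\sigma f]$, and the variables $\sqrt N h_\sigma$ are orthonormal under $\E_T$. Bessel's inequality therefore gives
\[
\sum_{\sigma\in T}\phi_\sigma(T)\le N\|f\|_\infty^2 .
\]
Since $D_\sigma f$ does not depend on $h_\sigma$, the quantity $\phi_\sigma(T)$ depends only on $T\setminus\{\sigma\}$. By Jensen's inequality it is non-increasing in $T$. The set $S_k\setminus\{\sigma\}$ is a uniform subset of $S\setminus\{\sigma\}$, of size $k-1$ given $\sigma\in S_k$ and of size $k$ otherwise. Hence
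\[
\frac kM\,\E\phi_\sigma(S_k)\le\E[\phi_\sigma(S_k);\,\sigma\in S_k],
\]
and it remains to sum over $\sigma$.
\end{proof}

\begin{lem}\label{lem:ES}
For bounded $f$, let $X_\sigma=(f(H^\sigma)-f(H))^2$. For every integer $r\ge1$,
\[
\E\big(f(H)-f(H^{[k]})\big)^{2r}\le C_r\,\E\Big(\frac kM\sum_{\sigma\in S}X_\sigma+\max_{\sigma\in S}X_\sigma\Big)^r .
\]
\end{lem}

\begin{proof}
The Efron--Stein moment inequality \cite[Theorem 2]{BBLM05} states that a function $Z$ of independent variables satisfies $\E(Z-\E Z)^{2r}\le C_r\E(\sum_i(Z-Z_i')^2)^r$, where $Z'_i$ is obtained by resampling the $i$-th variable. Apply it conditionally on $S_k$ and the entries outside $S_k$. By the observation above, the left-hand side of the lemma is at most $C_r\E(\sum_{\sigma\in S_k}X_\sigma)^r$.

Now fix $H,H'$ and expand this power. Any $n$ distinct pairs all belong to $S_k$ with probability at most $(k/M)^n$. Each of the $r$ summation indices is either new or equal to one of fewer than $r$ earlier ones. Summing them in turn gives the bound $(\frac kM\sum_\sigma X_\sigma+r\max_\sigma X_\sigma)^r$.
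\end{proof}

\subsection{Rigidity and universality for sparse matrices}

An event has \emph{overwhelming probability} if its complement has probability $O(N^{-D})$ for every $D$. We write $U\prec V$ if, for every $\eps>0$, we have $|U|\le N^\eps V$ with overwhelming probability. Such bounds are always uniform in the indices. For deterministic quantities, $U\prec V$ means $|U|\le N^{o(1)}V$. From now on $q\gg1$.

By \eqref{eq:mom}, the variables $qh_{ab}$ and $\sum_bh_{ab}^2$ have bounded moments of every order. Thus
\begin{equation}\label{eq:xi}
\max_{a,b}|\xi_{ab}|\prec\frac1q,\qquad \max_a\sum_b\xi_{ab}^2\prec1 .
\end{equation}

\begin{lem}[Spectral input]\label{lem:input}
The matrix $H$ has the following properties.
\begin{enumerate}
\item[(P1)] $\max_\alpha\|\vv_\alpha\|_\infty\prec N^{-1/2}$.
\item[(P2)] There is $c>0$ such that for every $\eps>0$, with overwhelming probability, $\lambda_1-\lambda_\alpha\ge c(\alpha/N)^{2/3}$ for all $\alpha\ge N^\eps$. Moreover, $\lambda_1-\lambda_m\prec N^{-2/3}$ for every fixed $m$.
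\item[(P3)] For every small enough $\delta>0$ there is $c>0$ such that the event $\cE_\delta=\{\lambda_1-\lambda_2\ge N^{-2/3-\delta}\}$ has probability $1-O(N^{-c})$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat separately the values of $N$ with $q^2>N/8$ and those with $q^2\le N/8$.

In the first case $H$ is a Wigner matrix with sub-Gaussian entries. Then (P1) and (P2) follow from the local law and the rigidity theorem of \cite[Theorems 2.1 and 2.2]{EYY12}. For (P3), we use that a generalized Wigner matrix satisfies
\begin{equation}\label{eq:repulsion}
\PP(\lambda_1-\lambda_2<N^{-2/3-\delta})=O(N^{-\delta})
\end{equation}
for all small $\delta>0$, see \cite[Propositions 5.7 and B.17]{BeL22}. This also applies to the GOE.

In the second case we use \cite{HY22}. Its hypothesis is that the $r$-th cumulant of the entries equals $(r-1)!\,\mathcal C_rN^{-1}q^{2-r}$, with each $\mathcal C_r$ bounded and $\mathcal C_4$ bounded below by a positive constant. This holds by \eqref{eq:mom} and because $6\,\mathcal C_4=\E x_{ij}^4-3q^2/N\ge5/8$. Property (P1) is then \cite[Remark 2.18]{EKYY13}, in the form \cite[(2.2)]{HY22}.

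By \cite[Theorem 1.6 and Proposition 2.4]{HY22}, we have $|\lambda_\alpha-\gamma_\alpha|\prec N^{-2/3}$ for all $\alpha$. Here the $\gamma_\alpha$ are the quantiles of a random density on $[-L,L]$, with $L=2+o(1)$, which vanishes like a square root at the edges. Thus $L-\gamma_\alpha\asymp(\alpha/N)^{2/3}$, and (P2) follows.

Finally, let $g=N^{2/3}(\lambda_1-\lambda_2)$ and let $g_0$ be the same quantity for the GOE. By \cite[Theorem 1.7]{HY22}, there is $c_0>0$ such that $\E\varphi(g)-\E\varphi(g_0)=O(N^{-c_0})$ for every $\varphi$ that is bounded with all its derivatives. The Banach--Steinhaus theorem in the Fr\'echet space $C_b^\infty(\R)$ shows that the implied constant is at most $C\|\varphi\|_{C^r}$, for some $C$ and $r$. Take $\varphi(x)=\chi(N^\delta x)$, where $\chi$ is smooth and $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Then
\[
\PP(g\le N^{-\delta})\le\PP(g_0\le2N^{-\delta})+O(N^{r\delta-c_0}),
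\]
and (P3) follows from \eqref{eq:repulsion}.
\end{proof}

For $q\gtrsim N^{1/9}$, properties (P1), (P2) and a qualitative form of (P3) are among the facts that \cite[Section 2]{BL22} draws from \cite{EKYY13,HLY20}. We quote \cite{HY22}, which builds on \cite{HLY20,Lee21}, because it covers all $q\gg1$ at once. None of these results involves resampling.

\section{High-level proof of the main results}\label{sec:high}

For a symmetric matrix $X$ and $\beta>0$, let
\[
F_\beta(X)=\frac1\beta\log\Tr e^{\beta X},\qquad \rho_\beta(X)=\frac{e^{\beta X}}{\Tr e^{\beta X}} .
\]
The matrix $\rho_\beta(X)$ is positive with trace one, so $\|\rho_\beta(X)\|_{\HS}\le1$. Clearly
\begin{equation}\label{eq:softmax}
\lambda_1(X)\le F_\beta(X)\le\lambda_1(X)+\frac{\log N}\beta .
\end{equation}
The function $F_\beta$ is convex with gradient $\rho_\beta$ (the Peierls--Bogoliubov inequality), so
\begin{equation}\label{eq:convex}
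\Tr\rho_\beta(X)(Y-X)\le F_\beta(Y)-F_\beta(X)\le\Tr\rho_\beta(Y)(Y-X).
\end{equation}
By the spectral theorem,
\begin{equation}\label{eq:cold}
\|\rho_\beta(H)-\vv_1\vv_1^T\|_{\HS}\le2Ne^{-N^\delta}\qquad\text{on $\cE_\delta$, if }\beta=N^{2/3+2\delta}.
\end{equation}

We call a deterministic sequence $\beta=\beta(N)$ \emph{admissible} if $N^{2/3-o(1)}\le\beta\le N$. The following estimate is used for both theorems.

\begin{lem}[Resampling one entry]\label{lem:key}
Let $\beta$ be admissible. For each $i,j$ there are random weights $\omega_1,\dots,\omega_N\ge0$ such that, uniformly in $i,j$ and $(a,b)\in S$,
\[
|\rho_\beta(H^{ab})_{ij}-\rho_\beta(H)_{ij}|\prec\frac{|\xi_{ab}|}N(\omega_a+\omega_b),\qquad
\max_a\omega_a\prec1,\qquad \sum_a\omega_a^2\prec\frac{\beta^2}N .
\]
\end{lem}

\subsection{High-level proof of Theorem \ref{thm:sens}}

Let $B_\beta(H)$ be the symmetric matrix with zero diagonal and off-diagonal entries $\frac12D_{ab}F_\beta(H)$. The first consequence of Lemma \ref{lem:key} is that this discrete gradient is close to the true one.

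\begin{lem}\label{lem:grad}
If $\beta$ is admissible, then $\E\|B_\beta(H)-\rho_\beta(H)\|_{\HS}^2\prec q^{-2}$.
\end{lem}

Fix an integer $m$ and a small $\delta>0$, and let $\beta=N^{2/3+2\delta}$. Since $\lambda_1-\lambda_m\prec N^{-2/3}$, there is an admissible $\hat\beta\le N^{2/3}$ such that $\hat\beta(\lambda_1-\lambda_m)\le1$ with probability $1-o(1)$. On this event,
\[
\|\rho_{\hat\beta}(H)\|_{\HS}^2\le\|\rho_{\hat\beta}(H)\|=\Big(\sum_\alpha e^{-\hat\beta(\lambda_1-\lambda_\alpha)}\Big)^{-1}\le\frac3m .
\]
Set $B=B_\beta-B_{\hat\beta}$. Combining this bound with \eqref{eq:cold}, (P3) and Lemma \ref{lem:grad}, we get
\[
\theta:=\big(\E\|B(H)-\vv_1\vv_1^T\|_{\HS}^2\big)^{1/2}\le\sqrt{3/m}+o(1).
\]
As $H^{[k]}$ has the law of $H$, the Cauchy--Schwarz inequality yields
\[
\E\langle\vv_1,\vv_1^{[k]}\rangle^2\le\E\Tr B(H)B(H^{[k]})+2\theta+\theta^2 .
\]
The off-diagonal entries of $B$ are $\frac12D_{ab}f$ with $f=F_\beta-F_{\hat\beta}$, and \eqref{eq:softmax} gives $\|f\|_\infty\le\hat\beta^{-1}\log N$. By Lemma \ref{lem:bessel},
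\[
\E\Tr B(H)B(H^{[k]})\le\frac{NM}{2k}\,\frac{(\log N)^2}{\hat\beta^2}\le\frac{N^{5/3+o(1)}}k=o(1).
\]
Letting $N\to\infty$ and then $m\to\infty$, we find $\E\langle\vv_1,\vv_1^{[k]}\rangle^2\to0$. This proves Theorem \ref{thm:sens}. \qed

\subsection{High-level proof of Theorem \ref{thm:stab}}

The second consequence of Lemma \ref{lem:key} is the entrywise stability of the Gibbs matrix.

\begin{lem}\label{lem:gibbs}
If $\beta$ is admissible, then
\[
N\max_{i,j}|\rho_\beta(H)_{ij}-\rho_\beta(H^{[k]})_{ij}|\prec\frac{\beta\sqrt k}{N^{3/2}}+\frac1q .
\]
\end{lem}

Choose $\delta>0$ so small that (P3) applies, $q\ge N^\delta$ and $k\le N^{5/3-6\delta}$ for large $N$. Let $\beta=N^{2/3+2\delta}$, so that the bound in Lemma \ref{lem:gibbs} is $O(N^{-\delta})$. Write $\vv=\vv_1$ and $\vv'=\pm\vv_1^{[k]}$, with the sign chosen so that $\langle\vv,\vv'\rangle\ge0$. Set $W=\vv\vv^T-\vv'\vv'^T$. Then
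\[
W(\vv+\vv')=(1+\langle\vv,\vv'\rangle)(\vv-\vv').
\]
Since $\|\vv+\vv'\|_1\le2\sqrt N$, it follows that
\[
\sqrt N\|\vv-\vv'\|_\infty\le2N\max_{i,j}|W_{ij}| .
\]
When $\cE_\delta$ holds for both $H$ and $H^{[k]}$, the right-hand side is $\prec N^{-\delta}$ by \eqref{eq:cold} and Lemma \ref{lem:gibbs}. The complementary event has probability $O(N^{-c})$ by (P3). On it, the left-hand side is $\prec1$ by (P1), and it never exceeds $2\sqrt N$. Taking expectations gives the first claim. The second follows from $1-\langle\vv,\vv'\rangle=\frac12\|\vv-\vv'\|_2^2\le\sqrt N\|\vv-\vv'\|_\infty$. \qed

\section{Noise sensitivity of the top eigenvector}\label{sec:sens}

\begin{proof}[Proof of Lemma \ref{lem:grad}]
Fix $a<b$. Write $h,h',\xi$ for $h_{ab},h'_{ab},\xi_{ab}$, and $\rho$ for $\rho_\beta(H)$. Let
\[
R=F_\beta(H^{ab})-F_\beta(H)-2\xi\rho_{ab}.
\]
By \eqref{eq:convex}, $0\le R\le2\xi\,(\rho_\beta(H^{ab})_{ab}-\rho_{ab})$. Hence $R\le4|\xi|$ always, and $R\prec\xi^2/N$ by Lemma \ref{lem:key}.

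Let $\E'$ denote integration over $h'$. We have $D_{ab}F_\beta(H)=N\E'[h'F_\beta(H^{ab})]$, $\E'h'=0$ and $N\E'[h'\xi]=1$. Therefore
\[
D_{ab}F_\beta(H)-2\rho_{ab}=N\E'[h'R].
\]
For any $\eps,D>0$, the $L^2$ norm of the right-hand side is at most $N^\eps\|\E'[|h'|\xi^2]\|_{L^2}+O(N^{-D})$. By \eqref{eq:mom},
\[
\big\|\E'[|h'|\xi^2]\big\|_{L^2}\le2\,\E|h|^3+2\,(\E h^4)^{1/2}\,\E|h|=O\Big(\frac1{Nq}\Big).
\]
Thus the off-diagonal entries contribute $\prec q^{-2}$ to $\E\|B_\beta-\rho\|_{\HS}^2$. By (P1), the diagonal contributes $\E\sum_a\rho_{aa}^2\prec N^{-1}\le q^{-2}$.
\end{proof}

\section{Noise stability of the top eigenvector}\label{sec:stab}

\begin{proof}[Proof of Lemma \ref{lem:gibbs}]
Fix $i,j$ and apply Lemma \ref{lem:ES} to $f=N(\rho_\beta)_{ij}$, which is bounded by $N$. By Lemma \ref{lem:key}, $X_{ab}\prec\xi_{ab}^2(\omega_a^2+\omega_b^2)$. Using \eqref{eq:xi}, we obtain
\[
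\max_\sigma X_\sigma\prec\frac1{q^2},\qquad
\sum_\sigma X_\sigma\prec\sum_a\omega_a^2\sum_b\xi_{ab}^2\prec\frac{\beta^2}N .
\]
Since $X_\sigma\le4N^2$, these bounds pass to moments. For every fixed $r$, Lemma \ref{lem:ES} gives
\[
\E\big(f(H)-f(H^{[k]})\big)^{2r}\prec\Big(\frac{k\beta^2}{N^3}+\frac1{q^2}\Big)^r .
\]
Markov's inequality and a union bound over $i,j$ conclude the proof.
\end{proof}

\section{Heat kernel of sparse random matrices}\label{sec:heat}

We now prove Lemma \ref{lem:key}. Each $H^{ab}$ has the law of $H$. So for small $\eps>0$, with overwhelming probability, \eqref{eq:xi} holds, and (P1) and the first part of (P2) hold for $H$ and for all the $H^{ab}$, with $N^\eps$ as the error factor. On this event the argument is deterministic. Below, $\prec$ hides a factor $N^{C\eps}$, uniformly in all indices and times.

\paragraph{Step 1: kernel bound.}
Fix $(a,b)\in S$, write $\xi=\xi_{ab}$, and set
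\[
K_t=e^{t(H-\lambda_1)},\qquad K'_t=e^{t(H^{ab}-\lambda_1)},\qquad \kappa(t)=\frac1N+\frac1{(1+t)^{3/2}} .
\]
The same shift $\lambda_1=\lambda_1(H)$ is used in both kernels. By (P2), for all $t\ge0$,
\[
\Tr K_t\le N^\eps+N\int_0^1e^{-ctx^{2/3}}dx\prec N\kappa(t).
\]
By (P1), every entry of $K_t$ is $\prec N^{-1}\Tr K_t\prec\kappa(t)$. The variational formula for the top eigenvalue and (P1) give $|\lambda_1(H^{ab})-\lambda_1|\prec|\xi|/N$, so this difference is at most $1/N\le1/\beta$. The same bound therefore holds for $K'_t$ up to time $\beta$:
\begin{equation}\label{eq:kernel}
|K_t(x,y)|+|K'_t(x,y)|\prec\kappa(t),\qquad 0\le t\le\beta .
\end{equation}
Since $\beta$ is admissible,
\begin{equation}\label{eq:kappa}
\int_0^\beta\kappa(t)\,dt\le3,\qquad\text{and}\qquad\kappa(t)\prec\frac1N\quad\text{for }t\ge\beta/2 .
\end{equation}

\paragraph{Step 2: the weights.}
For $1\le x\le N$, define
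\[
\omega_x=\frac\beta N+\int_0^\beta\big(|K_s(i,x)|+|K_s(j,x)|\big)\,ds .
\]
These weights do not depend on $(a,b)$. By \eqref{eq:kernel} and \eqref{eq:kappa}, $\omega_x\prec1$. The semigroup property gives $\sum_xK_s(i,x)^2=K_{2s}(i,i)\prec\kappa(s)$, and likewise for $j$. By Minkowski's inequality and admissibility,
\[
\Big(\sum_x\omega_x^2\Big)^{1/2}\prec\frac\beta{\sqrt N}+\int_0^\beta\sqrt{\kappa(s)}\,ds\prec\frac\beta{\sqrt N}+\beta^{1/4}\prec\frac\beta{\sqrt N}.
\]

\paragraph{Step 3: Duhamel's formula.}
From $K'_t-K_t=\int_0^tK_s(H^{ab}-H)K'_{t-s}\,ds$ we get
\begin{equation}\label{eq:duhamel}
|K'_t(x,y)-K_t(x,y)|\le|\xi|\int_0^t\Big(|K_s(x,a)|\,|K'_{t-s}(b,y)|+|K_s(x,b)|\,|K'_{t-s}(a,y)|\Big)ds .
\end{equation}
We use this twice. First take $x=j$ and $y\in\{a,b\}$, bound the factors $K'_{t-s}$ by \eqref{eq:kernel}, and integrate over $t\in[0,\beta]$. This gives
\begin{equation}\label{eq:prime}
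\int_0^\beta|K'_t(j,y)|\,dt\prec\omega_y+|\xi|(\omega_a+\omega_b)\int_0^\beta\kappa(t)\,dt\prec\omega_a+\omega_b .
\end{equation}
Next take $(x,y,t)=(i,j,\beta)$ in \eqref{eq:duhamel}. For $s\le\beta/2$, the factors $K'_{\beta-s}$ are $\prec1/N$, and the factors $K_s$ integrate to at most $\omega_a+\omega_b$. For $s\ge\beta/2$, the factors $K_s$ are $\prec1/N$, and the factors $K'_{\beta-s}$ are integrated by \eqref{eq:prime}. Hence
\begin{equation}\label{eq:unnorm}
|K'_\beta(i,j)-K_\beta(i,j)|\prec\frac{|\xi|}N(\omega_a+\omega_b).
\end{equation}

\paragraph{Step 4: normalization.}
Let $Z=\Tr K_\beta\ge1$ and $Z'=\Tr K'_\beta$. Then
\[
\rho_\beta(H^{ab})-\rho_\beta(H)=\frac{K'_\beta-K_\beta}Z+\Big(1-\frac{Z'}Z\Big)\rho_\beta(H^{ab}).
\]
The first term is controlled by \eqref{eq:unnorm}. By (P1), all entries of the two Gibbs matrices are $\prec1/N$. So \eqref{eq:convex} gives
\[
|\log(Z'/Z)|=\beta\,|F_\beta(H^{ab})-F_\beta(H)|\prec\beta|\xi|/N ,
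\]
and in particular $|\log(Z'/Z)|\le1$. The entries of the second term are therefore $\prec\beta|\xi|/N^2\le|\xi|\,\omega_a/N$. This proves Lemma \ref{lem:key}, and completes the proofs of Theorems \ref{thm:sens} and \ref{thm:stab}. \qed

\section{\ER{} graphs}\label{sec:ER}

Let $\ee=N^{-1/2}(1,\dots,1)^T$ and write
\[
\frac{A}{q\sqrt{1-p}}=H+f\ee\ee^T,\qquad f=\frac q{\sqrt{1-p}} .
\]
The centered matrix $H$ satisfies \eqref{eq:mom}. The proof of Lemma \ref{lem:input} applies to $\pm H$, now with $6\,\mathcal C_4=(1-6p(1-p))/(1-p)$, which is bounded below for $p\le1/8$. So Theorems \ref{thm:sens} and \ref{thm:stab} hold for $\pm H$, and it remains to compare eigenvectors.

For this we quote the isotropic law of \cite[Theorem 1.4(ii) and Corollary 1.5]{HHW25}. For deterministic unit vectors $\xx,\yy$ and $\eta=N^{-2/3}$, it gives
\begin{equation}\label{eq:iso}
\max_\alpha|\langle\xx,\vv_\alpha\rangle|\prec N^{-1/2},\qquad
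\sup_{|E|\le3}\big|\langle\xx,(H-z)^{-1}\yy\rangle-\langle\xx,\yy\rangle m_{\rm sc}(z)\big|\prec N^{-1/9}+q^{-1/3},
\end{equation}
where $z=E+\mathrm i\eta$ and $m_{\rm sc}$ is the Stieltjes transform of the semicircle law.

\begin{lem}\label{lem:ER}
Let $\ww$ be a unit eigenvector for the second largest eigenvalue of $H+f\ee\ee^T$, or for the largest eigenvalue of $H-f\ee\ee^T$. There is $c>0$ such that $\min_{s\in\{\pm1\}}\|\ww-s\vv_1\|_\infty\le N^{-1/2-c}$ with probability $1-O(N^{-c})$.
\end{lem}

\begin{proof}
Let $g=\pm f$ according to the case. We work on $\cE_\delta$ with $\delta<1/12$ small, and discard events whose complement has overwhelming probability. For $E\in I=[\lambda_1-N^{-3/4},\lambda_1]$, set
\[
R(E)=\sum_{\alpha\ge2}\frac{\vv_\alpha\vv_\alpha^T}{\lambda_\alpha-E}.
\]
By (P2) and the first bound in \eqref{eq:iso},
\[
\big|\langle\xx,(R(E)-(H-z)^{-1})\yy\rangle\big|\prec\frac1{N\eta}+\frac\eta N\sum_{\alpha\ge2}\frac1{(E-\lambda_\alpha)^2}\prec N^{-1/3+2\delta}.
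\]
Rigidity gives $\lambda_1=2+o(1)$ and $\|H\|\le3$, and $m_{\rm sc}(2)=-1$. So the second bound in \eqref{eq:iso} shows that, for some $c_1>0$ and uniformly on $I$,
\[
\|R(E)\ee\|_\infty\le N^{-c_1},\qquad \tau(E):=-\big(g^{-1}+\langle\ee,R(E)\ee\rangle\big)^{-1}=1+o(1).
\]
Let $b=\langle\vv_1,\ee\rangle$, so that $b\prec N^{-1/2}$. By the intermediate value theorem there is $\nu\in I$ with $\lambda_1-\nu=b^2\tau(\nu)$. The vector $\uu=\vv_1+b\,\tau(\nu)R(\nu)\ee$ satisfies
\[
(H-\nu)\uu=b\,\tau(\nu)\,\ee=-g\langle\ee,\uu\rangle\,\ee ,
\]
so it is an eigenvector of $H+g\ee\ee^T$ with eigenvalue $\nu\in(\lambda_2,\lambda_1]$.

If $g<0$, the second eigenvalue of this matrix is at most $\lambda_2$. If $g>0$, the third is at most $\lambda_2$ and the first is at least $f-3>\lambda_1$. In both cases $\nu$ is simple and $\ww=\pm\uu/\|\uu\|_2$. Finally $\|\uu-\vv_1\|_\infty\prec N^{-1/2-c_1}$, which also gives $|\|\uu\|_2-1|\prec N^{-c_1}$. The claim follows from (P1).
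\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ER}]
Apply Lemma \ref{lem:ER} to $H$ and $H^{[k]}$ if $\ell=2$, and to $-H$ and $-H^{[k]}$ if $\ell=N$. On the exceptional event, use (P1) and the bound $\|\ww_\ell\|_\infty\prec N^{-1/2}$ of \cite[Theorem 2.16]{EKYY13}. Up to signs, $\ww_\ell$ and $\ww_\ell^{[k]}$ are then at expected $\ell^\infty$-distance $O(N^{-1/2-c})$ from the top eigenvectors of $\pm H$ and $\pm H^{[k]}$, for some $c>0$. Both conclusions follow from those for $\pm H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeL22} L.~Benigni and P.~Lopatto. Optimal delocalization for generalized Wigner matrices. \emph{Adv. Math.} 396 (2022); arXiv:2007.09585.

\bibitem{BKS99} I.~Benjamini, G.~Kalai and O.~Schramm. Noise sensitivity of Boolean functions and applications to percolation. \emph{Publ. Math. IH\'ES} 90 (1999), 5--43.

\bibitem{BL22} C.~Bordenave and J.~Lee. Noise sensitivity for the top eigenvector of a sparse random matrix. \emph{Electron. J. Probab.} 27 (2022), no.~49, 1--50; arXiv:2106.09570.

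\bibitem{BLZ20} C.~Bordenave, G.~Lugosi and N.~Zhivotovskiy. Noise sensitivity of the top eigenvector of a Wigner matrix. \emph{Probab. Theory Related Fields} 177 (2020), 1103--1135.

\bibitem{BBLM05} S.~Boucheron, O.~Bousquet, G.~Lugosi and P.~Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33 (2005), 514--560.

\bibitem{Cha14} S.~Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.

\bibitem{EKYY13} L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau and J.~Yin. Spectral statistics of Erd\H{o}s--R\'enyi graphs I: Local semicircle law. \emph{Ann. Probab.} 41 (2013), 2279--2375.

\bibitem{EYY12} L.~Erd\H{o}s, H.-T.~Yau and J.~Yin. Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.} 229 (2012), 1435--1515.

\bibitem{HHW25} Y.~He, J.~Huang and C.~Wang. Extremal eigenvectors of sparse random matrices. arXiv:2501.16444.

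\bibitem{HLY20} J.~Huang, B.~Landon and H.-T.~Yau. Transition from Tracy--Widom to Gaussian fluctuations of extremal eigenvalues of sparse Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 48 (2020), 916--962.

\bibitem{HY22} J.~Huang and H.-T.~Yau. Edge universality of sparse random matrices. arXiv:2206.06580.

\bibitem{Lee21} J.~Lee. Higher order fluctuations of extremal eigenvalues of sparse random matrices. arXiv:2108.11634.

\bibitem{LL21} P.~Lopatto and K.~Luh. Tail bounds for gaps between eigenvalues of sparse random matrices. \emph{Electron. J. Probab.} 26 (2021).

\bibitem{Nes07} Yu.~Nesterov. Smoothing technique and its applications in semidefinite optimization. \emph{Math. Program.} 110 (2007), 245--259.

\bibitem{WA90} J.~Wehr and M.~Aizenman. Fluctuations of extensive functions of quenched random couplings. \emph{J. Stat. Phys.} 60 (1990), 287--306.

\bibitem{ZK26} X.~Zhu and D.~Kunisky. Generalized noise sensitivity of eigenvectors: All eigenvectors, inhomogeneous variance profiles, and dependent resampling. arXiv:2602.15994.

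\end{thebibliography}

\end{document}
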